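# Frequency concentration of the eigenvectors of Toeplitz and sample autocovariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the eigenvectors of a Hermitian Toeplitz matrix cannot be spread over the Fourier frequencies unless its eigenvalues cluster. The theorem is deterministic and quantitative. It implies that for any sequence of such matrices with an absolutely continuous limiting spectral distribution (LSD), almost all eigenvectors live on $o(n)$ frequencies. We show that the LSD of the sample autocovariance matrix of a linear process is absolutely continuous, so this applies to it. With slightly more than two moments and a mild decay condition, which allows long memory, $o(n)$ improves to $n^{1-c}$. The same bound holds for symmetric Toeplitz matrices with independent entries. No density is required of the random inputs.

**Keywords:** autocovariance matrix; displacement rank; eigenvector; fractal dimension; linear process; spectral distribution; Toeplitz matrix.

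## 1. Introduction

Suppose a centred time series $X=\{X_t\}$ is observed at times $1,\dots,n$. Its *sample autocovariance matrix* (ACVM) is the Toeplitz matrix
$$\Gamma_n(X)=\big(\hat\gamma(s-t)\big)_{1\le s,t\le n},\qquad \hat\gamma(k)=\frac1n\sum_{t=1}^{n-|k|}X_tX_{t+|k|}.$$
The *empirical spectral distribution* (ESD) of a Hermitian matrix is the uniform measure on its eigenvalues. A weak limit of ESDs is called an LSD.

The matrix $\Gamma_n(X)$ is not consistent in operator norm [21, 22]. Basak, Bose and Sen [1] proved that for a linear process it has an LSD which does not depend on the law of the innovations. They determined this limit through its moments, and pointed out how hard it is to describe. For symmetric Toeplitz matrices with i.i.d. entries, the LSD was found by Bryc, Dembo and Jiang [6] and Hammond and Miller [11]. Sen and Virág [17] showed that it has a bounded density.

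Here we ask whether the *eigenvectors* still carry information about frequency. The question matters in practice, since eigenvectors of sample ACVMs are the adaptive filters of singular spectrum analysis [20]. Let
$$f_k=n^{-1/2}\big(e^{2\pi \mathrm i kt/n}\big)_{1\le t\le n},\qquad 1\le k\le n,$$
be the Fourier basis. Call a unit vector $\psi$ *$(m,\delta)$-concentrated* if some set of at most $m$ frequencies $k$ carries at least $1-\delta$ of the mass $|\langle f_k,\psi\rangle|^2$. A circulant matrix has a $(1,0)$-concentrated eigenbasis. In contrast, the eigenvectors of the usual sample covariance matrix of i.i.d. standard Gaussian data are uniformly distributed, and occupy a positive proportion of all frequencies.

There are two predictions for random Toeplitz matrices. Working with the zero-padded Fourier transform, Sen and Virág [18, Conjecture 2] conjectured concentration on $n^{o(1)}$ frequencies. Bogomolny [4] and Bogomolny and Giraud [5] found intermediate level statistics numerically, together with multifractal eigenvectors whose dimensions lie strictly between $0$ and $1$. Both predictions assert that the dimension is less than one, a property known as *non-ergodicity*.

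One difficulty is that in the Fourier basis the entries decay like the inverse of the distance to the diagonal. This is the critical rate for localization. The other is that the entries are strongly dependent. The work on the Rosenzweig–Porter model [19] and on power-law band matrices [10] concerns matrices with independent entries.

We show that non-ergodicity does not need randomness at all. Theorem 2.1 establishes it for *every* Hermitian Toeplitz matrix whose eigenvalues are not clustered. The only structure used is that a Toeplitz matrix has a commutator of rank two with the cyclic shift [15]. Probability enters only when we check the hypothesis on the eigenvalues. We do this for sample ACVMs in Theorem 2.2, and for random Toeplitz matrices in Theorem 2.3.

## 2. Main results

The process will be $X_t=\sum_{k\ge0}\theta_k\varepsilon_{t-k}$ with real coefficients and $\theta_0\ne0$. The $\varepsilon_t$ are real and independent, with mean $0$ and variance $1$. We use the following conditions.

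**Assumption A.** (a) The $\varepsilon_t$ are identically distributed, or uniformly bounded.

(b) $\sup_t\mathbb E|\varepsilon_t|^{2+\beta}<\infty$ for some $\beta>0$.

**Assumption B.** (a) $\sum_k|\theta_k|<\infty$.

(b) $\sum_kk^\beta\theta_k^2<\infty$ for some $\beta>0$.

Every statement about eigenvectors below holds for every choice of orthonormal eigenbasis.

**Theorem 2.1 (Arbitrary Toeplitz matrices).** *(a) For each $\delta\in(0,1)$ there are $c\in(0,1)$ and $N_0$ with the following property. Let $T$ be an $n\times n$ Hermitian Toeplitz matrix with eigenvalues $\lambda_j$ and eigenvectors $\psi_j$, and let $N_0\le N\le\sqrt n$. Call $j$ regular if*
$$|\lambda_j|<1\qquad\text{and}\qquad\#\{l:|\lambda_l-\lambda_j|\le1/N\}\le nN^{c-1}.$$
*Then $\psi_j$ is $(nN^{-c},\delta)$-concentrated for all but at most $\delta n$ regular indices $j$.*

*(b) Let $T_n$ be $n\times n$ Hermitian Toeplitz matrices with an absolutely continuous LSD. Then for each $\delta>0$ and all large $n$, all but $\delta n$ eigenvectors of $T_n$ are $(\delta n,\delta)$-concentrated.*

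**Theorem 2.2 (Sample ACVM).** *(a) Under Assumptions A(a) and B(a), the LSD of $\Gamma_n(X)$ is absolutely continuous, with a density in $L^p_{\rm loc}(0,\infty)$ for every $p<\infty$. Almost surely, the conclusion of Theorem 2.1(b) holds for $\Gamma_n(X)$.*

*(b) Under Assumptions A(b) and B(b), for each $\delta>0$ there is $c>0$ such that, with probability tending to one, all but $\delta n$ eigenvectors of $\Gamma_n(X)$ are $(n^{1-c},\delta)$-concentrated.*

**Theorem 2.3 (Random Toeplitz matrices).** *Under Assumption A(b), the conclusion of Theorem 2.2(b) holds for the matrix $(\varepsilon_{|s-t|})_{1\le s,t\le n}$.*

**Remark 2.1.** (i) An $(n^{1-c},\frac12)$-concentrated vector has Fourier entropy at most $(1-c/2)\log n+\log2$. So in Theorems 2.2(b) and 2.3 the mean entropy of the eigenvectors is at most $(1-c')\log n$, for some $c'>0$. The same follows for the Rényi entropies of all orders $q\ge1$. Thus the corresponding fractal dimensions are below one.

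(ii) Some condition on the eigenvalues is needed, as the identity matrix with the coordinate basis shows. Only $\sqrt n$ or fewer spectral windows are inspected, so Theorem 2.1 requires no information on eigenvalue spacings.

(iii) By Landau's theorem [16], any $n$ real numbers form the spectrum of some real symmetric Toeplitz matrix. Such a matrix can therefore have exactly the eigenvalues of a Wigner matrix. Theorem 2.1 shows that its eigenvectors cannot then be delocalized in frequency.

(iv) Our constant $c$ is not explicit and depends on $\delta$. We prove no lower bound on the number of frequencies, so we do not decide between the predictions of [18] and [5].

## 3. Proofs

Consider the overlaps $|\langle f_k,\psi_j\rangle|^2$ as a measure on the frequency–eigenvalue plane. If Theorem 2.1 failed, an entropy argument would produce a rectangle of large bounded mass on which a part of this measure is almost uniform. Proposition 1 shows that a commutator of rank two forbids such a rectangle. This proposition is the heart of the paper.

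Several tools are borrowed. The selection of scales is in the spirit of Hochman [13]. Low rank approximation through a Sylvester equation is as in Beckermann and Townsend [2]. The square function estimate (3.6) goes back to Dorronsoro [9] and Jones [14]. Lemma 2 adapts the $L^p$ spectral shift bounds of Combes, Hislop and Nakamura [8] and the dilation argument of Hislop and Klopp [12]. Lindeberg's method is used as in Chatterjee [7].

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms, $s_1\ge s_2\ge\cdots$ for singular values, and $|\cdot|$ for the Euclidean norm. Standard singular value inequalities can be found in [3]. For complex vectors $u,v$,
$$\|uv^{\mathsf T}-vu^{\mathsf T}\|=|u\wedge v|=|u|\operatorname{dist}(v,\mathbb Cu).\tag{3.1}$$
The spectral projection of $T$ on an interval $J$ is denoted by $Q(J)$.

**Lemma 1.** *Let $T$ be Hermitian. Cut $J$ into two or more consecutive intervals of length $g$, and let $W=Q(J)WQ(J)$. Then*
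$$\|W\|\le C\max_{J'}\|Q(J')WQ(J')\|+Cg^{-1}\|[T,W]\|,$$
*where $J'$ ranges over unions of two adjacent pieces and $C$ is absolute.*

*Proof.* Take a Schwartz function $\varphi$ of integral one whose Fourier transform vanishes outside $(-1,1)$. Put $\widetilde W=\int e^{\mathrm itT/g}We^{-\mathrm itT/g}\varphi(t)\,dt$. Then $\|W-\widetilde W\|\le Cg^{-1}\|[T,W]\|$. The matrix $\widetilde W$ is block tridiagonal, and each block has norm at most $\int|\varphi|$ times the displayed maximum. ∎

### 3.1. Proof of Theorem 2.1

#### 3.1.1. Reduction to a pair of real matrices

Let $(Uv)_t=v_{t+1}$, with indices taken modulo $n$. The matrix $T-UTU^*$ vanishes outside one row and one column, so $[T,U]$ has rank at most two. With $\omega=e^{\pi\mathrm i/n}$, put
$$V=\mathrm i(U+\omega)(U-\omega)^{-1}.$$
Then $Vf_k=x_kf_k$, where the numbers $x_k=\cot(\pi(k-\frac12)/n)$ are $\pi/n$-separated. Also
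$$[V,T]=2\mathrm i\omega(U-\omega)^{-1}[T,U](U-\omega)^{-1}$$
has rank at most two.

The conjugation $v\mapsto(\overline{v_{n+1-t}})_t$ commutes with $T$ and sends each $f_k$ to a multiple of itself. Change the phases of the $f_k$ so that they are fixed by it. In this basis $V$ and $T$ are real and symmetric. We write $P(I)$ for the spectral projections of $V$.

#### 3.1.2. There are no flat rectangles

Let $V,T,S$ be any real symmetric matrices with
$$\operatorname{rank}[V,T]\le2,\qquad0\le S\le1,\qquad ST=TS.$$
Put $S_J=SQ(J)$, and define two measures on the plane by
$$\mu(I\times J)=\|P(I)Q(J)\|_2^2,\qquad\sigma(I\times J)=\|P(I)S_J\|_2^2.$$

**Proposition 1.** *For each $M\ge1$ there exist $K>1$, $\ell\in\mathbb N$ and $\epsilon\in(0,\frac14)$ such that, for all such $V,T,S$, no half-open rectangle $\mathcal R$ satisfies*
$$K\le\sigma(\mathcal R)\le3K,\qquad\mu(\mathcal R)\le M\sigma(\mathcal R),\qquad\sum_{\mathcal R'}\big|\sigma(\mathcal R')-4^{-\ell}\sigma(\mathcal R)\big|\le2\epsilon\,\sigma(\mathcal R).$$
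*The sum is over the rectangles obtained by cutting each side of $\mathcal R$ into $2^\ell$ equal parts.*

*Proof.* Otherwise there is an example for each $K=3,4,\dots$, with $\ell=K$ and $\epsilon=K^{-2}$. Apply real affine maps to $V$ and $T$ so that $\mathcal R=[-2R,2R)^2$ and $16R^2=\sigma(\mathcal R)$. Along this sequence $R\to\infty$, and
$$\sup_{I\times J\subset\mathcal R}\big|\sigma(I\times J)-|I||J|\big|\to0.\tag{3.2}$$

Let $\operatorname{Av}$ denote the average over base points $(x,E)\in[-R,R]^2$. All parameters below are fixed as $R\to\infty$, and bounds on averages are understood up to $o(1)$. The letter $C$ denotes absolute constants. We use two facts repeatedly. A fixed translation changes the average of a uniformly bounded function by $o(1)$. For a fixed rectangle $\mathcal D$, Fubini's theorem gives $\operatorname{Av}\mu((x,E)+\mathcal D)\le4M|\mathcal D|$.

For $y,h>0$ set
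$$\zeta=x+\mathrm iy,\quad I=[x,x+y),\quad J=[E,E+h),\quad G=(V-\zeta)^{-1},\quad A(J)=S_JGS_J.$$
The commutator $[V,T]$ is real and antisymmetric, so it equals $ab^{\mathsf T}-ba^{\mathsf T}$ for some vectors $a,b$. Since $G^{\mathsf T}=G$,
$$[T,G]=uv^{\mathsf T}-vu^{\mathsf T},\qquad u=Ga,\quad v=Gb.$$
We shall prove incompatible bounds on $\Phi=\big(s_1(A(J))\,s_2(A(J))\big)^{1/2}$.

*Step 1: the size of $A(J)$.* We claim that for all $y,h>0$,
$$\operatorname{Av}\|A(J)\|^2\le Ch^2.\tag{3.3}$$
Let $P_0=P([-2R,2R))$ and $A_0=S_JP_0GS_J$. For $|x|\le R$ we have $\|A(J)-A_0\|\le1/R$.

The function $\operatorname{Tr}A_0^2$ is analytic in the upper half-plane and is $O(|\zeta|^{-2})$, so its integral over $x\in\mathbb R$ vanishes. Taking real parts gives
$$\int\|A_0\|_2^2\,dx=2\int\|\operatorname{Im}A_0\|_2^2\,dx\le2\int(\operatorname{Tr}\operatorname{Im}A_0)^2\,dx,$$
because $\operatorname{Im}A_0=(A_0-A_0^*)/2\mathrm i\ge0$. By (3.2), $\operatorname{Tr}\operatorname{Im}A_0\le\pi h+o(1)$ uniformly in $x$, and its integral is $4\pi Rh+o(1)$. This proves (3.3).

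*Step 2: a rectangle of small area has nearly rank one.* Let $\tau=yh\le1/4$, and define
$$\rho=\inf\big\{\|P(I)S_J-fp^{\mathsf T}\|_2:\ |f|=1,\ p\in\operatorname{span}(S_Ju,S_Jv)\big\}.$$
We claim that
$$\operatorname{Av}\rho\le CM\tau^{3/4}.\tag{3.4}$$
For comparison, $\|P(I)S_J\|_2=\tau^{1/2}+o(1)$.

Put $H=h\tau^{-1/2}$, $\hat J=[E-H,E+H]$, $Q'=1-Q(\hat J)$ and $L=P(I)(V-\zeta)$. Then $\|L\|\le2y$, and
$$P(I)S_J=LQ(\hat J)GS_J+LZ,\qquad Z=Q'GS_J.$$

For the first term, split $G$ according to whether $|V-x|\le1/h$. The outer part has norm at most $h$. Factoring the inner part through $|G|^{1/2}$ gives
$$\|Q(\hat J)GS_J\|\le h+\Big(\int_{|t-x|\le1/h}\frac{\mu(dt\times\hat J)}{|t-\zeta|}\Big)^{1/2}\Big(\int_{|t-x|\le1/h}\frac{\sigma(dt\times J)}{|t-\zeta|}\Big)^{1/2}.$$
The first integral has average at most $CMH\log(1/\tau)$. The second is at most $Ch\log(1/\tau)$ by (3.2). Also $\operatorname{Av}\|LQ(\hat J)\|_2^2\le4y^2\operatorname{Av}\mu(I\times\hat J)\le CMy^3H$. Cauchy–Schwarz now gives
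$$\operatorname{Av}\|LQ(\hat J)GS_J\|_2\le CM\tau^{1/2}\,yH\log(1/\tau)=CM\tau\log(1/\tau).$$

For the second term, let $F=Q'(T-E)^{-1}$, so that $\|F\|\le1/H$. The matrix
$$Z_0=F[T,G]S_J=Z-FZ(T-E)Q(J)$$
has rank at most two. In both norms, $Z-Z_0$ is at most $h/H=\tau^{1/2}\le\frac12$ times the size of $Z$. Therefore
$$\|Z\|_2\le2\|Z_0\|_2\le C\|Z_0\|\le C\|Z\|.$$
By (3.2), $\|Z\|^2\le\|P_0GS_J\|_2^2+R^{-2}\le\pi h/y+o(1)$. It follows that $\|L(Z-Z_0)\|_2\le C\tau$.

Finally, $Z_0=(Fu)(S_Jv)^{\mathsf T}-(Fv)(S_Ju)^{\mathsf T}$. By (3.1),
$$s_1(Z_0)s_2(Z_0)=|Fu\wedge Fv|\,|S_Ju\wedge S_Jv|=\|F[T,G]F\|\;\|[T,A(J)]\|\le\frac2{yH}\,h\|A(J)\|.$$
Here we used $F[T,G]F=Q'GF-FGQ'$. The best rank one approximation $Z_1$ of $Z_0$ has the form $gp^{\mathsf T}$ with $p\in\operatorname{span}(S_Ju,S_Jv)$. By (3.3),
$$\operatorname{Av}\|L(Z_0-Z_1)\|_2^2\le4y^2\operatorname{Av}s_2(Z_0)^2\le C\tau^{3/2}.$$
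Adding the three errors proves (3.4).

*Step 3: a lower bound on $\Phi$.* We claim that there is $\gamma=\gamma(M)>0$ such that
$$\operatorname{Av}\Phi\ge\gamma h\qquad\text{whenever }yh\le1.\tag{3.5}$$
By (3.4), we can fix $\tau=\tau(M)\le1/4$ so that, at height $y_0=\tau/h$, we have $\rho\le\tau^{1/2}/5$ outside a proportion $1/5$ of base points. At the remaining points,
$$\|P(I)S_J\|\ge\|P(I)S_J\|_2-2\rho\ge\tau^{1/2}/2.$$

Let $m=\lceil128/\tau^2\rceil$ and $Y=my_0$. Cut $[x,x+Y)$ into intervals $I_1,\dots,I_m$ of length $y_0$. Put $D_i=S_JP(I_i)S_J$ and $D=\sum_iD_i$. By Markov's inequality, for at least half of the base points, at least $m/2$ of the $D_i$ have norm at least $\tau/4$. At those points
$$\frac{m\tau^2}{32}\le\sum_i\operatorname{Tr}D_i^2\le\operatorname{Tr}D^2\le2+s_3(D)\operatorname{Tr}D\le2+2m\tau\,s_3(D),$$
since $0\le D\le1$. Hence $s_3(D)\ge\tau/128$.

At $\zeta=x+\mathrm iY$ we have $\operatorname{Im}A(J)\ge D/(2Y)$. Weyl's inequalities then give
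$$\Phi\ge s_2(A(J))\ge s_3(\operatorname{Im}A(J))\ge\frac h{256m}.$$
So (3.5) holds at height $Y$, with $\gamma=1/(512m)$.

If $yh\le1$, then $y<Y$. The function $\Phi=\|\wedge^2A(J)\|^{1/2}$ is subharmonic in $\zeta$, and is bounded by $1/y$ on $\operatorname{Im}\zeta\ge y$. It is therefore at most the Poisson integral of its values at height $y$. Averaging this inequality proves (3.5).

*Step 4: an upper bound on $\Phi$ at most scales.* Let $\eta$ be a small negative power of two. Put $r=\eta^{-3}$ and $h_0=4^{-r}$. Let $J_0=[E,E+1)$, and call its dyadic subintervals of length $h_0$ *cells*.

Apply (3.4) to $J_0$, with $y\le1/4$ so small that $\rho<(yh_0)^{1/2}/10$ on a set $\mathcal G$ containing a proportion at least $1-\eta$ of the base points. On $\mathcal G$, take a vector $p$ that achieves this bound, and divide it by $y^{1/2}$. Write $p_J=Q(J)p$, and similarly for other vectors. By (3.2),
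$$|J|/2\le|p_J|^2\le2|J|$$
for every cell $J$, and hence for every union of cells.

Since $p$ is a nonzero vector in $\operatorname{span}(S_{J_0}u,S_{J_0}v)$, there is $q$ in this span with $[T,A(J_0)]=pq^{\mathsf T}-qp^{\mathsf T}$. For an interval $J$ made of cells, (3.1) gives
$$|p_J|\operatorname{dist}(q_J,\mathbb Cp_J)=\|[T,A(J)]\|\le|J|\,\|A(J)\|.$$

We first show that $q$ is close to a Sobolev function of $T$ applied to $p$. For $1\le i<1/h_0$, let $J_i$ be the union of the two cells adjacent to $E+ih_0$. Put
$$\alpha_i=\|A(J_i)\|,\qquad\mathcal E=h_0^{-1}\sum_i\alpha_i^2.$$
By (3.3), $\operatorname{Av}\mathcal E\le C$. There are $t_i\in\mathbb C$ with $|q_{J_i}-t_ip_{J_i}|\le2h_0^{1/2}\alpha_i$. Comparing on the common cell gives $|t_{i+1}-t_i|\le3(\alpha_i+\alpha_{i+1})$.

Let $g$ be linear on each cell, with $g(E+ih_0)=t_i$, and constant on the two end cells. With $e=q-g(T)p$, we obtain
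$$\int_{J_0}|g'|^2\le C\mathcal E,\qquad|e|^2\le Ch_0^2\mathcal E.$$

For dyadic $J\subset J_0$, let $b_J$ be the slope of the chord of $g$ over $J$. Let $|J|\beta_J$ be the uniform distance on $J$ between $g$ and that chord. For each dyadic length $h$,
$$\sum_{|J|=h}h|b_J|^2\le C\mathcal E,\qquad\text{and}\qquad\sum_{\text{all }J}|J|\beta_J^2\le C\mathcal E.\tag{3.6}$$
The first bound is Jensen's inequality. For the second, let $c_{J'}$ be the Haar coefficients of $g'$. Integrating the Haar expansion gives
$$|J|\beta_J\le\sum_{i\ge0}(2^{-i}|J|)^{1/2}\max|c_{J'}|,$$
where the maximum is over the $i$th generation below $J$. Thus $|J|\beta_J^2\le C\sum_{J'\subset J}(|J'|/|J|)^{1/2}|c_{J'}|^2$, and we sum over $J$.

Now let $J$ be dyadic of length $h\in\{2^{-1},\dots,2^{-r}\}$. For some scalar $a_J$,
$$q_J=(a_J+b_JT)p_J+z,\qquad|z|\le Ch^{3/2}\beta_J+|e_J|.$$
Hence $W=A(J)+b_Jp_Jp_J^{\mathsf T}$ satisfies $[T,W]=p_Jz^{\mathsf T}-zp_J^{\mathsf T}$. Apply Lemma 1 with pieces of length $\eta h\ge h_0$:
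$$s_2(A(J))\le\|W\|\le C\Big(\max_{J'}\|A(J')\|+\eta h|b_J|+\frac{h^2\beta_J+h^{1/2}|e_J|}{\eta h}\Big).$$
Here the intervals $J'\subset J$ have length $2\eta h$, and there are fewer than $1/\eta$ of them.

Let $\operatorname{Av}^*$ denote the average over the base point, over the $r$ values of $h$, and over the $1/h$ intervals $J$ of that length. Square the last inequality and bound the maximum of squares by their sum. By (3.3) and (3.6),
$$\operatorname{Av}^*\big[\mathbf 1_{\mathcal G}\,s_2(A(J))^2/h^2\big]\le C\big(\eta+\eta^2+\eta^{-2}r^{-1}+\eta^{-2}4^{-r}\big)\le C\eta.$$
Also $\operatorname{Av}^*[s_1(A(J))^2/h^2]\le C$ by (3.3). Hölder's inequality on $\mathcal G$ and on its complement gives
$$\operatorname{Av}^*[\Phi/h]\le C\eta^{1/4}+C\eta^{1/2}.$$
By (3.5) the left side is at least $\gamma(M)$. This is a contradiction when $\eta$ is small. ∎

#### 3.1.3. Proof of Theorem 2.1(a)

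Write $w_{kj}=|\langle f_k,\psi_j\rangle|^2$. This matrix is doubly stochastic, and we regard it as a measure $w$ on the pairs $(k,j)$. Constants in this subsection depend only on $\delta$. We choose $c$ and $N_0$ at the end.

Suppose the conclusion fails. For each $j$, fewer than $nN^{-c}$ frequencies have $w_{kj}>N^c/n$. So the pairs with $j$ regular and $w_{kj}\le N^c/n$ have mass more than $\delta^2n$. Put $\delta'=\delta^2/2$ and discard the frequencies with $|x_k|\ge1/\delta'$. For large $n$ there are at most $\delta'n$ of them. We are left with a set $\Omega$ of pairs with $w(\Omega)\ge\delta'n$.

Let $m$ be the restriction of $w$ to $\Omega$, and let $\mathbb Q=m/w(\Omega)$. Expectations in this subsection are under $\mathbb Q$. Take $K,\ell,\epsilon$ from Proposition 1 with $M=4/\delta'$.

Let $I_a$ be the dyadic subinterval of $[-1/\delta',1/\delta')$ of generation $a$ that contains $x_k$. Let $J_b$ be the dyadic subinterval of $[-1,1)$ of generation $b$ that contains $\lambda_j$. Choose $a_*$ with $2^{a_*}\le Cn$ such that $I_{a_*}$ determines $k$. Put $b_*=\lceil\log_2N\rceil+1$, so that $|J_{b_*}|\le1/N$. For $a\le a_*$ and $b\le b_*$, write $m(a,b)=m(I_a\times J_b)$.

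*Most scales are nearly uniform.* The atoms of $\mathbb Q$ have mass at most $N^c/(\delta'n^2)$. By regularity, those of the pair $(k,J_{b_*})$ have mass at most $N^{2c-1}/(\delta'n)$. Writing $\mathsf H$ for entropy and $\mathsf D$ for relative entropy, we get
$$a_*\log2-\mathsf H(k\mid j)\le c\log N+C,\qquad b_*\log2-\mathsf H(J_{b_*}\mid k)\le2c\log N+C,$$
and also $\mathsf D(\mathbb Q\,\|\,w/n)\le C$.

For $a\le a_*-\ell$, consider the conditional law of $I_{a+\ell}$ given $(I_a,j)$, once under $\mathbb Q$ and once under $w/n$. Let $u_a$ be the sum of the $L^1$ distances of these two laws from the uniform law on the $2^\ell$ descendants of $I_a$. For $b\le b_*-\ell$, let $v_b$ be the $L^1$ distance from uniform of the $\mathbb Q$-law of $J_{b+\ell}$ given $(J_b,k)$. The chain rule and Pinsker's inequality give
$$\sum_a\mathbb Eu_a^2+\sum_b\mathbb Ev_b^2\le C(c\log N+1).$$

At a given point $(k,j)$, make the following definitions.

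- The index $a$ is *good* if $\mathbb E[u_a\mid I_a,J_b]\le\epsilon$ for every $b$.
- The index $b$ is *good* if $\mathbb E[v_b\mid I_a,J_b]\le\epsilon$ for every $a$.

All other indices, including those with $a>a_*-\ell$ or $b>b_*-\ell$, are *bad*. By Doob's inequality,
$$\mathbb E\,\#\{\text{bad }a\}+\mathbb E\,\#\{\text{bad }b\}\le C(c\log N+1).\tag{3.7}$$
If $a$ is good, then $m(a+1,b)/m(a,b)\in[\frac13,\frac23]$ for every $b$. The symmetric statement holds for good $b$.

*Large drops are rare.* For $a<a_*$ put $\Delta_a=\max_b\log\big(m(a,b)/m(a+1,b)\big)$. For $t\ge\log3$,
$$\mathbb Q(\Delta_a>t)\le2e^{-t}\,\mathbb Q(a\text{ is bad}).$$
To see this, fix an interval $I$ of generation $a$ and one of its two children $I'$. Sum over the maximal dyadic $J$ with $m(I'\times J)<e^{-t}m(I\times J)$. These $J$ are disjoint, and $a$ is bad throughout each $I\times J$. Integrating in $t$ gives
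$$\mathbb E\big[(1+3\Delta_a)\mathbf 1_{\{a\text{ bad}\}}\big]\le7\,\mathbb Q(a\text{ is bad}).\tag{3.8}$$

*Choice of the rectangle.* We always have $m(a_*,b)\le1<K$. Also $m(0,b)\ge K$ for all $b$, outside an event of probability at most $2^{b_*}K/(\delta'n)$. Since $N\le\sqrt n$, this probability is at most $1/4$ for large $N$. Off that event, let $a(b)$ be the last $a$ with $m(a,b)\ge K$.

If $a(b)=a$, then $K\le m(a,b)<Ke^{\Delta_a}$. Each good $b$ reduces $m(a,\cdot)$ by a factor of at least $3/2$. So at most $1+3\Delta_a$ good indices $b$ have $a(b)=a$. By (3.7) and (3.8), the expected number of $b$ for which $b$ or $a(b)$ is bad is at most $C(c\log N+1)$.

For fixed $b$, the probability that $w(I_a\times J_b)>Mm(a,b)$ for some $a$ is at most $1/(M\delta')=1/4$. This follows by summing over the maximal such rectangles, which are disjoint.

Altogether, the expected number of $b\in\{0,\dots,b_*-1\}$ excluded for any of these reasons is at most $b_*/2+C(c\log N+1)$. This is less than $b_*$ if $c$ is small and $N_0$ is large. Hence there are a point and an index $b$ such that $b$ and $a=a(b)$ are good, and $\mathcal R=I\times J=I_a\times J_b$ satisfies
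$$K\le m(\mathcal R)\le3K,\qquad w(\mathcal R)\le Mm(\mathcal R).$$

Put $\omega_j=m(I\times\{j\})/w(I\times\{j\})\in[0,1]$, with $0/0=0$. In the real basis of Section 3.1.1, let $S$ be the non-negative square root of the entrywise real part of $\sum_{\lambda_j\in J}\omega_j\psi_j\psi_j^*$. Then $S$ is real, commutes with $T$, and satisfies $0\le S\le1$.

We have $\mu(\mathcal R)=w(\mathcal R)$ and $\sigma(\mathcal R)=m(\mathcal R)$. For $I'\times J'\subset\mathcal R$,
$$\frac{\sigma(I'\times J')}{\sigma(\mathcal R)}=\sum_{\lambda_j\in J'}\mathbb Q(j\mid\mathcal R)\,\frac{w(I'\times\{j\})}{w(I\times\{j\})}.$$
On the $4^\ell$ subrectangles, the $L^1$ distance of this law from uniform is at most $\mathbb E[u_a\mid\mathcal R]+\mathbb E[v_b\mid\mathcal R]\le2\epsilon$. This contradicts Proposition 1. ∎

#### 3.1.4. Proof of Theorem 2.1(b)

We may assume $\delta<1$. Rescale so that the LSD $F$ gives mass less than $\delta/4$ to the complement of $(-1,1)$. Take $c$ from part (a), applied with $\delta/2$.

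For a large integer $N$, cut $[-1,1)$ into intervals of length $1/N$. At most $3N^{1-c}$ of them have a closed triple of $F$-mass at least $N^{c-1}$. Their total length is at most $3N^{-c}$. By absolute continuity, we can fix $N\ge N_0$ so that their total $F$-mass is below $\delta/4$ and $N^{-c}\le\delta$. By weak convergence, at most $\delta n/2$ indices fail to be regular when $n$ is large. Now apply part (a). ∎

### 3.2. Proof of Theorems 2.2 and 2.3

#### 3.2.1. Gaussian estimates

Write $\hat v(t)=\sum_sv_se^{2\pi\mathrm ist}$. For a bounded function $w$ on $[0,1]$, let $\mathcal A[w]:\mathbb C^n\to L^2[0,1]$ be the map $v\mapsto w\hat v$. If $Y=(X_1,\dots,X_n)$, then the eigenvalues of $\Gamma_n(X)$ are the squared singular values of $\mathcal A[n^{-1/2}\hat Y]$.

We treat two linear functions of $g\in\mathbb R^n$ together.

- *Model I:* $B(g)=\mathcal A[n^{-1/2}\hat\vartheta\hat g]$. Here $\vartheta$ is $\theta$ or a truncation of it, and $\Theta=\sum_k|\vartheta_k|<\infty$.
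- *Model II:* $B(g)=n^{-1/2}(g_{|s-t|})_{s,t}$, with $g_0=0$ and $\Theta=2$. This is $\mathcal A[2n^{-1/2}\operatorname{Re}\hat g]$ followed by an orthogonal projection.

In both models $\|B(g)\|_2\le\Theta|g|$, and $\|B(e_t)\|\le\Theta n^{-1/2}$ for each coordinate vector $e_t$.

**Lemma 2.** *Let $g$ be standard Gaussian, and let $s_j$ be the singular values of $B(g)$.*

*(a) Let $1<p<\infty$ and $p'=p/(p-1)$. For smooth $\phi\ge0$ with compact support in $(0,\infty)$,*
$$\mathbb E\sum_js_j\phi(s_j)\le C_p\,\Theta^{1/p}\,n\,\|\phi\|_{L^{p'}}.$$

*(b) In Model I, $\mathbb E\,\#\{j:s_j\le\epsilon\}\le Cn/\log(1/\epsilon)$ for $0<\epsilon<1$. The constant depends only on $\theta_0$ and $\sum_k\theta_k^2$.*

*Proof.* (a) Put $\Psi(B)=\int_0^\infty\phi(s)\,\#\{j:s_j(B)>s\}\,ds$. Adding a rank one operator $D$ changes the counting function by at most $1$ in $L^\infty$, and by at most $\|D\|$ in $L^1$. So it changes $\Psi$ by at most $\|\phi\|_{L^{p'}}\|D\|^{1/p}$.

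Cut the circle into $n$ arcs $I$ of length $1/n$. Expand $\hat v$ in its Taylor series on each arc, using $|\hat v^{(i)}|\le(2\pi n)^i\sqrt n\,|v|$. This writes $\mathcal A[w]$ as a sum, over $I$ and $i\ge0$, of rank one operators of norm at most $\sup_I|w|\,(2\pi)^i/i!$. Thus adding $\mathcal A[w]$, or its projection, changes $\Psi$ by at most
$$C_p\|\phi\|_{L^{p'}}\sum_I\sup_I|w|^{1/p}.\tag{3.9}$$

Next we construct a tight frame that is localized in frequency. Choose a smooth compactly supported $\chi$ with $\sum_{i\in\mathbb Z}\chi(u-i)^2=1$. Put
$$\chi_i(t)=\chi\Big(\log\frac t{n+1-t}-i\Big),\qquad0<t<n+1,$$
and extend it by zero. Keep only those $i$ for which $\chi_i$ is nonzero at some integer. Then $\chi_i$ is supported in an interval shorter than some integer $L_i\asymp ne^{-|i|}$, and its $r$th derivative is $O_r(L_i^{-r})$.

Let $\varphi$ range over the nonzero vectors
$$L_i^{-1/2}\chi_i(t)\cos(2\pi kt/L_i),\qquad L_i^{-1/2}\chi_i(t)\sin(2\pi kt/L_i),\qquad1\le k\le L_i.$$
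Each has $|\varphi|\le1$. Parseval's identity gives $\sum_\varphi\langle g,\varphi\rangle^2=|g|^2$, and hence $\sum_\varphi|\varphi|^2=n$. Summation by parts gives, for every $r$,
$$|\hat\varphi(t)|\le C_rL_i^{1/2}\big(1+L_i\operatorname{dist}(t,\pm k/L_i+\mathbb Z)\big)^{-r}.$$
Write $\Psi(g)$ for $\Psi(B(g))$. By (3.9), for real $z$,
$$|\Psi(g+z\varphi)-\Psi(g)|\le C_p\|\phi\|_{L^{p'}}(|z|\Theta)^{1/p}e^{-|i|/(2p)}\,n/L_i.\tag{3.10}$$

Singular values are homogeneous of degree one, so $\sum_js_j\phi(s_j)=g\cdot\nabla\Psi(g)$. Put $\xi_\varphi=\langle g,\varphi\rangle/|\varphi|$. Gaussian integration by parts gives
$$\mathbb E\sum_js_j\phi(s_j)=\mathbb E\big[(|g|^2-n)\Psi(g)\big]=\sum_\varphi|\varphi|^2\,\mathbb E\Big[(\xi_\varphi^2-1)\Big(\Psi(g)-\Psi\Big(g-\xi_\varphi\frac\varphi{|\varphi|}\Big)\Big)\Big].$$
The subtracted term contributes nothing because it is independent of $\xi_\varphi$. Apply (3.10) and use $|\varphi|^{2-1/p}\le1$. There are at most $2L_i$ vectors for each $i$, and $\sum_ie^{-|i|/(2p)}<\infty$. This proves (a).

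(b) Let $w=n^{-1/2}\hat\vartheta\hat g$, and let $v_j$ be the right singular vectors. Then $s_j^2=\int|w|^2|\hat v_j|^2$ and $\sum_j|\hat v_j|^2\equiv n$. Jensen's inequality gives $\sum_j\log s_j^2\ge n\int\log|w|^2$.

Now $\int\log|\hat\vartheta|\ge\log|\theta_0|$ by Jensen's formula. Also $\mathbb E\log(|\hat g(t)|^2/n)\ge-C$, since the real or the imaginary part of $\hat g(t)$ has variance at least $n/2$. So $\mathbb E\sum_j\log s_j^2\ge-Cn$. Together with $\mathbb E\sum_js_j^2=n\sum_k\vartheta_k^2$, this proves (b). ∎

To pass from Model I to the ACVM, put $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ and $Y'=\vartheta*\varepsilon$, extending finite sequences by zero. Mirsky's inequality gives
$$\sum_j\big|s_j(\Gamma_n(X))^{1/2}-s_j(B(\varepsilon))\big|^2\le|Y-Y'|^2.\tag{3.11}$$
Counting the terms that cross the ends of the sample gives
$$\mathbb E|Y-Y'|^2\le4\sum_k\min(k,n)\theta_k^2+2n\sum_k(\theta_k-\vartheta_k)^2.\tag{3.12}$$

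#### 3.2.2. Proof of Theorem 2.2(a)

We use Theorem 2.1(b) of [1]. It states that under A(a) and B(a), the ESD of $\Gamma_n(X)$ converges almost surely to a non-random law $F$, which does not depend on the distribution of the innovations. To study $F$ we may therefore take them to be Gaussian.

Let $\nu$ be the image of $F$ under the square root, and take $\vartheta=\theta$. The right side of (3.12) is $o(n)$. By (3.11) and Lemma 2,
$$\int s\,\phi(s)\,\nu(ds)\le C_p\|\phi\|_{L^{p'}},\qquad\nu([0,\epsilon))\le\frac C{\log(1/\epsilon)}.$$
By duality, $s\,\nu(ds)$ has a density in $L^p$ for each $1<p<\infty$. The second bound shows that $\nu$ has no atom at zero. This proves the assertions on $F$. Now apply Theorem 2.1(b) to each realization whose ESD converges. ∎

#### 3.2.3. Proof of Theorems 2.2(b) and 2.3

We may use a single $\beta\le1$ in both assumptions. Put
$$\kappa=\beta^2/100,\qquad N=n^\kappa,\qquad\epsilon=1/\log n,\qquad\eta=\epsilon^{-3}/N.$$
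For the ACVM, use Model I with $\theta$ truncated at $k\le n^{\beta/10}$. Then $\Theta\le Cn^{\beta/20}$, and (3.12) is at most $Cn^{1-10\kappa}$. For Theorem 2.3, use Model II. Removing the diagonal $\varepsilon_0$ does not change the eigenvectors.

Fix a smooth even function $\phi_0$ with $\mathbf 1_{[-2,2]}\le\phi_0\le\mathbf 1_{[-3,3]}$. Let $\phi$ be either $\phi_0((s-E)/\eta)$, with $E\in[\epsilon,1/\epsilon]$, or $\phi_0(s/\epsilon)$. Set
$$Z(g)=\frac1n\sum_j\phi\big(s_j(B(g))\big)\in[0,1].$$

Let $\mathcal H$ be the Hermitian dilation of $B(g)$, a matrix of order at most $4n$. Up to an additive constant, $Z$ equals $(2n)^{-1}\operatorname{Tr}\phi(|\mathcal H|)$. Fourier inversion and Duhamel's formula give
$$|\partial_{g_t}^rZ|\le C\big(\Theta n^{-1/2}\eta^{-1}\big)^r,\qquad r=1,2,3.$$
The same bounds hold for $Z^2$.

Replace the $\varepsilon_t$ by standard Gaussians $g_t$, one at a time. The first two moments match. The second order Taylor remainder is bounded by both the quadratic and the cubic estimate, hence by their interpolant of order $2+\beta$. Therefore
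$$\big|\mathbb EZ(\varepsilon)^2-\mathbb EZ(g)^2\big|\le Cn\big(\Theta n^{-1/2}\eta^{-1}\big)^{2+\beta}\le CN^{-2}.$$
Mirsky's inequality shows that $Z$ is Lipschitz with constant $C\Theta n^{-1/2}\eta^{-1}$. The Gaussian Poincaré inequality then gives $\operatorname{Var}Z(g)\le CN^{-2}$.

From now on, let $s_j$ denote the square roots of the eigenvalues of $\Gamma_n(X)$ in the first case, and the singular values of $B(\varepsilon)$ in the second. Let $Z_*=n^{-1}\sum_j\phi(s_j)$. The preceding bounds and (3.11) give
$$\mathbb EZ_*^2\le C\big(\mathbb EZ(g)\big)^2+CN^{-2}.\tag{3.13}$$

First take $\phi=\phi_0(s/\epsilon)$. Then $\mathbb EZ(g)\to0$. In Model I this is Lemma 2(b). In Model II it holds because the ESD converges [6] to a law with a bounded density [17]. So the expected number of $s_j$ below $\epsilon$ is $o(n)$. Since $\mathbb E\sum_js_j^2=O(n)$, the same is true of those with $s_j\ge1/\epsilon$.

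Next take $\phi=\phi_0((s-E)/\eta)$. Lemma 2(a), with $p$ arbitrarily large, gives $\mathbb EZ(g)\le N^{-1}n^{o(1)}$ uniformly in $E$. Sum (3.13) over a grid of values of $E$ with spacing $\eta$. This gives
$$\mathbb E\,\#\{(j,l):\epsilon\le s_j<1/\epsilon,\ |s_l-s_j|\le\eta\}\le n^{2+o(1)}/N.\tag{3.14}$$

Let $T=\epsilon^2\Gamma_n(X)$ in the first case, and $T=\epsilon B(\varepsilon)$ in the second. If $\epsilon\le s_j<1/\epsilon$, then the corresponding eigenvalue of $T$ has $|\lambda_j|<1$. Moreover, $|\lambda_l-\lambda_j|\le1/N$ then implies $|s_l-s_j|\le\eta$.

Take $c$ from Theorem 2.1(a), applied with $\delta/2$. By (3.14), the expected number of indices that are not regular is at most
$$o(n)+n^{1+o(1)}N^{-c}=o(n).$$
With probability tending to one there are therefore at most $\delta n/2$ of them. On this event, Theorem 2.1(a) shows that all but $\delta n$ eigenvectors are $(n^{1-\kappa c},\delta)$-concentrated. ∎
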